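# The Optimal Thermodynamic Uncertainty Relation for Multipartite Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermodynamic uncertainty relations (TURs) use the precision of currents to bound entropy production (EP). Kardeş and Wolpert extended them to networks of interacting subsystems. When the autonomous units of the network overlap, their bounds contain the unknown EPs of the overlaps, and later subsystem TURs contain unknown response coefficients. We derive a relation that needs neither, and prove that it is optimal. It states that the matrix formed from the EP, the mean currents and their covariances splits into positive semidefinite blocks, one per subsystem, each supported on the currents that the subsystem can influence. It holds for every dependency graph and duration, and extends to arbitrary driving. Conversely, every such splitting is approached by the long-time statistics of finite stationary processes on the same graph, even if each current is read from a single subsystem. It follows that the best bound on global EP from local precisions is a fractional packing of the units. We also show that the new relation is strictly stronger than the multidimensional TURs of all the units together exactly when two observed units overlap without being nested.

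## 1. INTRODUCTION

A central finding of stochastic thermodynamics [1] is that a precise current requires dissipation. The TURs that express this were first obtained for nonequilibrium steady states (NESSs) [2, 3]. They now cover arbitrary initial states [4], time-dependent driving [5], vectors of currents [6] and processes that obey a fluctuation theorem [7].

Many systems of interest are multipartite processes (MPPs), made of subsystems that have separate reservoirs and influence one another along a known graph. Two cells that sense the same fluctuating medium are an example. Usually only some of the subsystems can be observed, and one would like to infer how much entropy is produced and where.

Kardeş and Wolpert [8] approached this problem through *units*, which are sets of subsystems that evolve autonomously. They applied a conventional TUR to each unit and combined the results by inclusion–exclusion. Related bounds appear in [9, 10]. A second line of work bounds the partial EP of a subsystem [11], at the price of a correction that must be obtained from the response of the system [12–15]. These results are necessary conditions. They leave open whether the graph imposes further constraints.

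This paper determines all constraints among the long-time means, covariances and partial EPs of a stationary MPP on a given graph. Section 2 reviews the conventional TURs and the thermodynamics of units. Section 3 states the new relation and its converse, and then derives the optimal TURs for scalar-valued and vector-valued currents. Section 4 works through analytic examples, and Section 5 discusses what remains open. The longer proofs are in the appendices.

We build on three earlier ideas. Our starting covariance identity is a fluctuation–response relation of the kind derived in [14, 15]. Kela et al. [16] split covariance matrices into blocks to test static causal structures. Barato and Seifert [17] showed that a system can follow an external clock with arbitrarily little dissipation. What is new here is the joint causal splitting of means, covariances and EP, the proof that it is complete, and its consequences.

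## 2. BACKGROUND

### 2.1. Thermodynamic uncertainty relations

Consider a finite-state Markov jump process on $[0,T]$ with bounded, piecewise continuous rates. A *transition* $e$ is an oriented pair of states together with a reservoir label, and it can occur in both directions. Let $f_e^\pm(t)$ be its two one-way probability fluxes, and put $j_e=f_e^+-f_e^-$ and $\tau_e=f_e^++f_e^-$. With $k_B=1$, the global EP is

$$\sigma=\int_0^T dt\sum_e j_e\ln\frac{f_e^+}{f_e^-}. \tag{1}$$

All EPs below are expectation values and are assumed finite. By a NESS we mean an irreducible, time-independent process started in its stationary distribution.

A vector of currents $J=(J_1,\dots,J_m)$ changes by $\pm d_e\in\mathbb R^m$ when $e$ occurs forwards or backwards. Let $\Xi$ be its covariance matrix. Define

$$\mu=\partial_\theta\langle J\rangle_\theta\big|_{\theta=0}, \tag{2}$$

where $\langle\cdot\rangle_\theta$ refers to the process with the same initial distribution and all rates multiplied by $1+\theta$. In a NESS, $\mu=\langle J\rangle$. For time-independent rates and any initial state, $\mu$ is $T$ times the final instantaneous mean current, as in [4]. For general driving it is the quantity used in [5].

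In this notation the TURs of [2–6] take the form

$$2\mu\mu^{\mathsf T}\preceq\sigma\,\Xi, \tag{3}$$

where $\preceq$ is the positive semidefinite order. We call $P_a=2\mu_a^2/\Xi_{aa}$ the *precision* of $J_a$, with $P_a=0$ if $\Xi_{aa}=0$. Then (3) implies $P_a\le\sigma$.

### 2.2. Units and the dependency graph

In an MPP the state is $x=(x_i)_{i\in\mathcal N}$, and each transition changes exactly one subsystem. Let $G$ be a directed graph on $\mathcal N$, possibly with cycles. The process is an MPP *on $G$* if the rates of subsystem $i$ depend only on $x_i$ and on those $x_k$ with $k\to i$. As in [8], an arrow permits a dependence but does not require one.

A *unit* is a set $\omega\subseteq\mathcal N$ that contains the parents of all its members. Each unit is a Markov process in its own right. Unions and intersections of units are units.

Each current $J_a$ has a nonempty *readout set* $O_a\subseteq\mathcal N$. It counts only jumps of subsystems in $O_a$, with increments that depend only on the reservoir and on $x_{O_a}$ before and after the jump. Let $\omega_a$ be the smallest unit containing $O_a$. The unit currents of [8] have $O_a=\omega_a$, and a current read from one subsystem has $|O_a|=1$.

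### 2.3. Entropy production in MPPs

The *partial EP* $\sigma_k$ is the part of (1) due to transitions of subsystem $k$ [11]. It accounts for the information flow associated with $k$ as well as its entropy flow. It satisfies

$$\sigma_k\ge0,\qquad \sigma=\sum_k\sigma_k. \tag{4}$$

We write $\vec\sigma=(\sigma_k)_{k\in\mathcal N}$.

The *unit EP* $\sigma^\omega$ is (1) evaluated for the process $x_\omega$. The fluxes of that process are sums of joint fluxes. Since $(f-f')\ln(f/f')$ is convex and homogeneous, and hence subadditive,

$$\sigma^\omega\le\sum_{k\in\omega}\sigma_k. \tag{5}$$

The steady-state bound of Kardeş and Wolpert [8, Eq. (21)] adds the precisions of the odd intersections of units and subtracts the EPs of the even ones. For two units that cover $\mathcal N$, it reads

$$\sigma\ge P_1+P_2-\sigma^{\omega_1\cap\omega_2}. \tag{6}$$

The subsystem TURs of [12, 13] have the form $\sigma_k\ge(1+\delta)^2P_a$ in a NESS, where $\delta$ is a response coefficient. Neither bound can be evaluated from $\mu$ and $\Xi$ alone.

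## 3. MAIN RESULTS

Fix $G$ and the readout sets. The currents that subsystem $k$ can influence are indexed by

$$A_k=\{a:k\in\omega_a\}.$$

Let $\mathcal K$ be the set of triples $(\mu,\Xi,s)$, with $s\in\mathbb R^{\mathcal N}$, for which there are blocks

$$B_k=\begin{pmatrix}s_k/2&\mu^{(k)\mathsf T}\\ \mu^{(k)}&\Xi^{(k)}\end{pmatrix}\succeq0,\qquad k\in\mathcal N, \tag{7}$$

such that $\mu^{(k)}$ vanishes outside $A_k$, $\Xi^{(k)}$ vanishes outside $A_k\times A_k$, and

$$\mu=\sum_k\mu^{(k)},\qquad \Xi=\sum_k\Xi^{(k)}. \tag{8}$$

This is a convex cone, and membership in it is a semidefinite feasibility problem. It is closed, because the traces of the blocks stay bounded along any convergent sequence of triples.

**Theorem 1 (multipartite TUR).** *For every MPP on $G$, with any initial distribution and any driving,*

$$(\mu,\ \Xi-\Xi^{\rm in},\ \vec\sigma)\in\mathcal K,$$

*where $\Xi^{\rm in}\succeq0$ is the covariance matrix of $\langle J\mid x(0)\rangle$. In a NESS, $(\langle J\rangle,\Xi,\vec\sigma)\in\mathcal K$ for every $T$.*

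The proof is in Appendix A. Summing the blocks recovers (3). Each $\mu_a$ is determined by the unit $\omega_a$ alone, so one unit may be stationary while another relaxes and a third is driven.

Our principal result is the converse.

**Theorem 2 (optimality).** *Consider all finite-state NESSs on $G$ and all currents with the given readout sets. The closure of the set of long-time rates*

$$\lim_{T\to\infty}T^{-1}(\langle J\rangle,\Xi,\vec\sigma)$$

*equals $\mathcal K$. Moreover:*

1. *Every point in the relative interior of $\mathcal K$ is attained exactly.*
2. *Every $(\mu,\Xi,s)\in\mathcal K$ can be approached with the EP rate of each unit $\omega$ tending to $\sum_{k\in\omega}s_k$.*
3. *If all readout sets are units, the same statements hold at any fixed $T$.*

The proof is in Appendices B and C. The difficulty is that the currents in $A_k$ may be read far downstream of $k$. The current generated at $k$, including its fluctuations, must then be carried to all of them along one-way links, using finitely many states and a vanishing additional EP rate. Appendix B constructs such a relay.

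Table 1 lists the consequences derived in the rest of this section.

| Data | Quantity bounded | Earlier bound | Optimal bound |
|---|---|---|---|
| Precisions | $\sigma$ | Sum over disjoint units | Eq. (9) |
| Precisions, some unit EPs | $\sigma$ | Inclusion–exclusion [8] | Minimum over Eq. (10) |
| Means, covariances | $\sigma$ | Eq. (3) | Eq. (3), by Theorem 3 |
| Means, covariances | $\vec\sigma$ | Eq. (3) for each unit | Eq. (11) |

*Table 1. Earlier bounds and their optimal long-time counterparts.*

### 3.1. Optimal TURs for scalar-valued currents

Suppose, as in the scalar TURs of [8], that the precisions are known but the cross-covariances are not.

**Corollary 1.** *Every MPP on $G$ satisfies the fractional packing bound*

$$\sigma\ge\Pi(P):=\max\Big\{\sum_a y_aP_a\ :\ y\ge0,\ \sum_{a\in A_k}y_a\le1\text{ for all }k\Big\}. \tag{9}$$

*For NESSs, the closure of the set of attainable long-time rates of the precisions and unit EPs is described by*

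$$\sigma^\omega=\sum_{k\in\omega}s_k\ \text{ for some }s\ge0,\qquad 0\le P_a\le\sigma^{\omega_a}. \tag{10}$$

*In particular, for every $P\ge0$ there are NESSs whose precision rates tend to $P$ and whose EP rate tends to $\Pi(P)$.*

*Proof.* Equation (3) for the unit $\omega_a$, together with (5), gives $P_a\le\sigma^{\omega_a}\le\sum_{k\in\omega_a}\sigma_k$. Multiplying by $y_a$ and summing proves (9).

In a NESS, $\sigma^\omega=\sum_{i\in\omega}q_i$, where $q_i$ is the mean entropy delivered to the reservoirs of $i$. Let $S$ be a strongly connected component of $G$, and let $\omega$ be the smallest unit containing it. Then $\omega\setminus S$ is also a unit. Applying (4) and (5) inside $\omega$ gives $\sum_{i\in S}q_i=\sigma^\omega-\sigma^{\omega\setminus S}\ge0$. Share this amount equally among the members of $S$ to define $s$. Units are unions of components, so (10) follows.

For the converse it suffices to treat $s_k>0$ and $P_a>0$. Take $B_k=(s_k/2)v_kv_k^{\mathsf T}$ with $v_k=(1,\mathbf 1_{A_k})$. Then $\mu_a=\Xi_{aa}=\frac12\sum_{k\in\omega_a}s_k$, so the precision is $\sum_{k\in\omega_a}s_k$. Increasing the $(a,a)$ entry of one block with $k\in\omega_a$ lowers it to $P_a$. Now apply Theorem 2.

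Finally, linear programming duality shows that the minimum of $\sum_ks_k$ subject to (10) is $\Pi(P)$. ∎

The right side of (9) contains no unknown EP and no information term. If some unit EPs are known, minimizing $\sum_ks_k$ over (10) with those values fixed gives the best bound of the type (6).

The proof of (9) also works with any other lower bound on $\sigma^{\omega_a}$ in place of $P_a$. For example, a unit that meets the conditions of [7] may contribute $\ln(1+2\langle J_a\rangle^2/\Xi_{aa})$. This gives mixed TURs for overlapping units, although we do not claim that this logarithmic variant is optimal.

### 3.2. Optimal TURs for vector-valued currents

The blocks can be eliminated in favour of explicit inequalities. For a vector $\lambda$ and a symmetric matrix $Q$, put

$$c_k=\lambda_{A_k}^{\mathsf T}(Q_{A_k})^{-1}\lambda_{A_k}.$$

The subscript denotes restriction to $A_k$, and $c_k=0$ if $A_k$ is empty.

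**Corollary 2.** *For every MPP on $G$, every $\lambda$ and every $Q\succ0$,*

$$\sum_kc_k\sigma_k\ge4\lambda^{\mathsf T}\mu-2\operatorname{tr}(Q\Xi). \tag{11}$$

*Consequently, if $\Xi\ne0$,*

$$\sum_kc_k\sigma_k\ge\frac{2(\lambda^{\mathsf T}\mu)^2}{\operatorname{tr}(Q\Xi)}. \tag{12}$$

*In a NESS, (11) holds whenever all the submatrices $Q_{A_k}$ are positive definite. These inequalities, together with $\sigma_k\ge0$, define $\mathcal K$ exactly.*

*Proof.* The positive semidefinite cone is self-dual. Hence the functional $\frac12\sum_k\gamma_ks_k-2\lambda^{\mathsf T}\mu+\operatorname{tr}(Q\Xi)$ is nonnegative on $\mathcal K$ if and only if

$$\begin{pmatrix}\gamma_k&-\lambda_{A_k}^{\mathsf T}\\-\lambda_{A_k}&Q_{A_k}\end{pmatrix}\succeq0\quad\text{for all }k.$$

For $Q_{A_k}\succ0$ this means $\gamma_k\ge c_k$. Theorem 1 now gives (11), using $\operatorname{tr}(Q\Xi^{\rm in})\ge0$ in the nonstationary case. Optimizing over the scale of $\lambda$ gives (12).

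Suppose a triple with $s\ge0$ lies outside the closed convex cone $\mathcal K$. Then some functional of the above kind is negative at that triple. It stays negative when $Q$ is replaced by $Q+\epsilon I$ for small $\epsilon>0$, and each $\gamma_k$ is then lowered to the resulting $c_k$. So the triple violates (11). ∎

### 3.3. When the conventional TURs suffice

The natural benchmark is to apply the multidimensional TUR to every unit at once. By (5), this constrains the partial EPs through

$$2\mu_\omega\mu_\omega^{\mathsf T}\preceq\Big(\sum_{k\in\omega}s_k\Big)\Xi_\omega\quad\text{for every unit }\omega, \tag{13}$$

where the subscript selects the currents with $\omega_a\subseteq\omega$. Let $\mathcal K'$ be the set of triples with $s\ge0$ that satisfy (13) and also $(0,\Xi,0)\in\mathcal K$. The last condition is a covariance test of the type in [16].

Say that two units *cross* if they intersect and neither contains the other.

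**Theorem 3.** *We have $\mathcal K\subseteq\mathcal K'$, with equality if and only if no two of the $\omega_a$ cross. For every graph, at fixed feasible $\mu$ and $\Xi$, the minimum of $\sum_ks_k$ over either set is $2\mu^{\mathsf T}\Xi^+\mu$, where $\Xi^+$ is the pseudoinverse.*

The proof is in Appendix D. Once the full covariance matrix is known, the graph cannot improve the long-time bound on the total EP. When units cross, it does give new constraints on where that EP is produced.

### 3.4. Time-dependent unit structures

Unit structures that change in time were left open in [8]. Suppose the graph is $G_r$ during the $r$th of $n$ consecutive epochs. Put $\omega_a(n+1)=O_a$, and let $\omega_a(r)$ be the smallest unit of $G_r$ containing $\omega_a(r+1)$.

The first statement of Theorem 1 then holds with one block for each pair $(k,r)$. That block carries the partial EP of $k$ during epoch $r$ and is supported on $\{a:k\in\omega_a(r)\}$. This is also proved in Appendix A.

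## 4. EXAMPLES

**Hidden sources.** Let three hidden subsystems drive three observed ones, each observed subsystem depending on a different pair. Any two of the observed units overlap, so summing over disjoint units gives only $\max_aP_a$. The choice $y_a=1/2$ in (9) gives $\sigma\ge(P_1+P_2+P_3)/2$.

The gain can be arbitrarily large. Take the $n=q^2+q+1$ points of a projective plane of order $q$ as hidden sources. For each line, add an observed subsystem that depends on its $q+1$ points. Again any two observed units overlap. If all precisions equal $P$, then $y_a=1/(q+1)$ is feasible in (9), and $s_k=P/(q+1)$ on the sources is feasible in (10). Hence $\Pi=nP/(q+1)>qP$.

**Two crossing units.** This is the situation in the four-dot example of [8], with $\omega_1=\{A,B,C\}$ and $\omega_2=\{C,D\}$. Let $\sigma_{\rm sh}$ be the total partial EP of the shared part $\omega_1\cap\omega_2$. Let $\sigma_{\rm pr}$ be that of the private part $\omega_1\setminus\omega_2$, and let $\rho$ be the correlation coefficient of $J_1$ and $J_2$.

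The private blocks supply some fraction $\phi$ of $\Xi_{11}$ and nothing to $\Xi_{12}$ or $\Xi_{22}$. The rest of $\Xi$ is positive semidefinite, so $\phi\le1-\rho^2$. Applying (7) to the summed private and shared blocks gives

$$\sqrt{P_1}\le\max_{0\le\phi\le1-\rho^2}\Big[\sqrt{\phi\,\sigma_{\rm pr}}+\sqrt{(1-\phi)\,\sigma_{\rm sh}}\Big]. \tag{14}$$

If $\rho^2>\sigma_{\rm sh}/(\sigma_{\rm sh}+\sigma_{\rm pr})$, the maximum is at the endpoint:

$$\sqrt{P_1}\le|\rho|\sqrt{\sigma_{\rm sh}}+\sqrt{(1-\rho^2)\,\sigma_{\rm pr}}. \tag{15}$$

This is strictly stronger than $P_1\le\sigma_{\rm sh}+\sigma_{\rm pr}$. It is sharp by Theorem 2, since equality holds for the rank-one blocks generated by $(\sqrt{\sigma_{\rm sh}/2},|\rho|,\operatorname{sgn}\rho)$ and $(\sqrt{\sigma_{\rm pr}/2},\sqrt{1-\rho^2},0)$.

As $|\rho|\to1$ at fixed $\sigma_{\rm pr}$, the whole cost of the precision falls on the shared subsystems. A factor $1-\rho^2$ also appears in the correlation TUR of Dechant and Sasa [18], which concerns a state observable and the global EP.

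**An equilibrium driver.** This example shows why Theorem 1 uses partial EPs. Let $x_C\in\{0,1\}$ flip at unit rate, so that $\sigma^{\{C\}}=0$. Two followers on $\mathbb Z_4$ each depend only on themselves and $C$. A follower steps by $+1$ at rate $\Gamma$ if its parity differs from $x_C$, and by $-1$ at unit rate otherwise. Let $J_1,J_2$ be their net numbers of steps. All moments and EPs below are long-time rates.

The parity mismatch of a follower appears at rate $2$ and disappears at rate $\Gamma+1$. Hence

$$\mu_a=\frac{\Gamma-1}{\Gamma+3},\qquad \sigma=2\mu_a\ln\Gamma.$$

Up to a bounded term, $J_a=N-2N_a$. Here $N$ counts all flips of $C$, and $N_a$ counts the flips that occur during a mismatch. The scaled cumulant generating function $\psi(z)$ of $N_a$ solves $\psi^2+(\Gamma+3)\psi=2(e^z-1)$, so the variance rate of $N_a$ is at most $2/(\Gamma+3)$.

As $\Gamma\to\infty$ we therefore have $P_1\to2$ and $1-\rho^2=O(1/\Gamma)$, while $\sigma_{\rm pr}\le2\ln\Gamma$. Equation (14) gives $\sigma_C\ge2-o(1)$, although $C$ on its own is in equilibrium. This partial EP is the information that the flips of $C$ destroy. With entropy flows in place of partial EPs, (14) would be false.

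## 5. DISCUSSION

We have found all long-time constraints that a dependency graph places on the means, covariances and partial EPs of a stationary MPP. For the quantities used in the scalar TURs of [8], namely precisions and unit EPs, the complete answer is (10).

Two questions remain open. First, our relay uses large state spaces and long observation times. For currents read from single subsystems, stronger bounds may hold if either is limited.

Second, one can ask for the attainable set of means, full covariances and *unit* EPs. Without crossings, Theorems 2 and 3 show that its closure is given by $\mathcal K'$ with $\sigma^\omega=\sum_{k\in\omega}s_k$. With crossings, the last example shows that it can be larger than $\mathcal K$, and we have not determined it.

## Appendix A. Proof of Theorem 1

Let $J_{(t,t']}$ be the current accumulated during $(t,t']$, and put $h_t(x)=\langle J_{(t,T]}\mid x(t)=x\rangle$. Then

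$$M_t=J_{(0,t]}+h_t(x(t))$$

is a square-integrable martingale of finite variation, with $M_0=\langle J\mid x(0)\rangle$ and $M_T=J$. When a transition $e:x\to x'$ occurs forwards or backwards, $M_t$ jumps by $\pm g_e(t)$, where

$$g_e(t)=d_e+h_t(x')-h_t(x).$$

Taking the expected quadratic covariation gives

$$\Xi=\Xi^{\rm in}+\int_0^Tdt\sum_e\tau_e\,g_eg_e^{\mathsf T}. \tag{A1}$$

Now multiply all rates by $1+\theta$ while keeping $h_t$ fixed. Then $M_t$ acquires a drift. It equals $\theta$ times the sum, over jumps out of the present state, of the original rate times the jump of $M_t$. Averaging and differentiating at $\theta=0$ gives

$$\mu=\int_0^Tdt\sum_ej_e\,g_e. \tag{A2}$$

Let $E_k$ be the set of transitions of subsystem $k$. Omitting terms with $\tau_e=0$, define

$$\widetilde B_k=\int_0^Tdt\sum_{e\in E_k}\tau_e\begin{pmatrix}j_e/\tau_e\\ g_e\end{pmatrix}\begin{pmatrix}j_e/\tau_e\\ g_e\end{pmatrix}^{\mathsf T}\succeq0.$$

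Its upper left entry is at most $\sigma_k/2$, because $2(f-f')^2/(f+f')\le(f-f')\ln(f/f')$. Raising that entry to $\sigma_k/2$ gives a block $B_k\succeq0$. By (A1) and (A2), these blocks satisfy (8) for $\mu$ and $\Xi-\Xi^{\rm in}$.

It remains to check the supports. The unit $\omega_a$ is autonomous, so the $a$th component of $h_t(x)$ depends only on $x_{\omega_a}$. A transition of a subsystem $k\notin\omega_a$ changes neither $x_{\omega_a}$ nor $J_a$, so the $a$th component of its $g_e$ vanishes. This proves the first statement.

In the setting of Section 3.4, backward induction over the epochs shows that the $a$th component of $h_t$ depends only on $x_{\omega_a(r)}$ during epoch $r$. Splitting the time integrals by epoch proves the claim made there.

In a NESS, extend the stationary process back to time $-L$, counting no current before time $0$. Apply (A1) on $[-L,T]$. The added interval contributes to each $\Xi^{(k)}$ a positive semidefinite matrix supported on $A_k\times A_k$. The remainder is now the covariance of $\langle J\mid x(-L)\rangle$, which tends to zero as $L\to\infty$ by irreducibility. Since $\mathcal K$ is closed, the second statement follows. ∎

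## Appendix B. Relaying a current at vanishing cost

**Lemma.** *Fix $k\in\mathcal N$, rates $\kappa_\pm>0$ and $\delta>0$. Let $D$ consist of $k$ and its descendants. There is a finite-state NESS on $G$, trivial outside $D$, with a current $K_i$ read from each single subsystem $i\in D$, such that:*

1. *Subsystem $k$ is an autonomous walk on a ring with rates $\kappa_\pm$, and $K_k$ is its net displacement.*
2. *The global EP rate is at most $s_0+\delta$, where $s_0=(\kappa_+-\kappa_-)\ln(\kappa_+/\kappa_-)$.*
3. *The long-time mean and variance rates of each $K_i-K_k$ are at most $\delta$ in absolute value.*

*Proof.* Choose a directed tree in $G$ that is rooted at $k$ and spans $D$. Write $i^-$ for the parent of $i$ in this tree.

*Step 1: a relay on the integers.* Let $Y_k$ be a walk on $\mathbb Z$ with rates $\kappa_\pm$. Give each $i\in D\setminus\{k\}$ an independent Poisson process of unit rate. Its points carry independent marks $\xi\in\mathbb Z$ with law $\pi_i(\xi)\propto e^{-|\xi|/\ell_i}$. At each such point, update $Y_i$ to $Y_{i^-}+\xi$.

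Run all these processes for $t\in\mathbb R$. The gap $u_i=Y_i-Y_{i^-}$ equals the last mark minus the displacement of the parent since that update. Thus the gaps and jumps are jointly stationary.

Let $V_i(I)$ be the total variation of $Y_i$ on an interval $I$, and put $V_i=V_i((0,1])$. An update moves $Y_i$ by $\xi-u_i$, so

$$V_i\le|u_i(0)|+V_{i^-}+2\sum_{\text{updates in }(0,1]}|\xi|,\qquad |u_i(0)|\le|\xi_0|+V_{i^-}((-\zeta,0]).$$

Here $-\zeta$ and $\xi_0$ are the time and mark of the last update before $0$. The variable $\zeta$ is exponential and independent of the parent. Stationarity gives $\|V_{i^-}((-t,0])\|_2\le(t+1)\|V_{i^-}\|_2$. By induction down the tree, all $V_i$ and $u_i(0)$ have finite second moments.

The law of $V_{i^-}$ involves only the widths of subsystems above $i$ in the tree. We can therefore choose the widths successively so that

$$\sum_{i\in D\setminus\{k\}}\langle V_{i^-}\rangle/\ell_i\le\delta. \tag{B1}$$

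They remain fixed from now on.

*Step 2: finite rings and their EP.* For odd $R\ge3$, put $x_i=Y_i+U \bmod R$, with one independent uniform shift $U\in\mathbb Z_R$. This is a stationary MPP on $G$. For $i\ne k$, the jump $x_i\to x_i'$ has rate

$$e^{-\Phi_i(x_i'-x_{i^-})},\qquad \Phi_i(u)=-\ln\sum_{n\in\mathbb Z}\pi_i(u+nR).$$

These rates are positive, so every transition has a reverse and the process is irreducible. The form of $\pi_i$ implies

$$|\Phi_i(u+\Delta)-\Phi_i(u)|\le|\Delta|/\ell_i. \tag{B2}$$

In a NESS, the EP rate is the mean rate at which the log-ratios of forward and backward rates accumulate. The root contributes $s_0$. A jump of $i\ne k$ contributes the decrease of $\Phi_i(x_i-x_{i^-})$ in that jump. By stationarity, the mean rate of this decrease equals the mean rate of increase caused by jumps of the parent. By (B2), the latter is at most $\langle V_{i^-}\rangle/\ell_i$. So (B1) gives statement 2 for every $R$.

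*Step 3: the currents.* Let the increment of $K_i$ be the representative of $x_i'-x_i$ in $(-R/2,R/2)$. This is antisymmetric and depends only on subsystem $i$. Statement 1 is then immediate.

For integer $T$, write

$$K_i=Y_i(T)-Y_i(0)+\sum_{n=0}^{T-1}F_n,$$

where $F_n$ is the wrapping error accumulated in $(n,n+1]$. A jump $\Delta$ of $Y_i$ causes no error if $|\Delta|<R/2$, and an error of size at most $2|\Delta|$ otherwise. Hence $|F_0|\le2V_i\mathbf 1\{V_i>R/2\}$. By dominated convergence, $\epsilon_R:=\|F_0\|_2\to0$ as $R\to\infty$.

We need a correlation bound that is uniform in $R$. Call an interval $(n,n+1]$ a *reset* if the root does not jump in it and every other member of $D$ updates exactly once, with mark $0$, parents before children. At the end of a reset all gaps vanish. Resets occur independently, with a probability $c>0$ that does not depend on $R$.

For $n\ge1$, let $C_n$ be the event that there is no reset within $(1,n]$. Both $\mathbf 1_{C_n}$ and $F_n(1-\mathbf 1_{C_n})$ are functions of the randomness after time $1$, so they are independent of $F_0$. The Cauchy–Schwarz inequality gives

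$$|\operatorname{Cov}(F_0,F_n)|=\big|\langle(F_0-\langle F_0\rangle)\mathbf 1_{C_n}F_n\rangle\big|\le(1-c)^{(n-1)/2}\epsilon_R^2.$$

Thus $\sum_nF_n$ has mean rate at most $\epsilon_R$ in absolute value, and variance rate at most $\epsilon_R^2\,[1+2/(1-\sqrt{1-c})]$.

Finally, $Y_i-Y_k$ is a finite sum of stationary, square-integrable gaps, so it contributes to neither rate. Taking $R$ large proves statement 3. ∎

Each follower obeys local detailed balance with respect to its own energy $\Phi_i$. If a single global Hamiltonian is required, give the follower one reservoir for each state of its parent, and let the parent select which reservoir is connected. The rate ratios of each reservoir then involve only the follower, so no interaction energy is needed. The EP is unchanged.

## Appendix C. Proof of Theorem 2

Let $\mathcal A$ be the set of attainable long-time rates. Dividing the second statement of Theorem 1 by $T$ and using closedness gives $\mathcal A\subseteq\mathcal K$.

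The set $\mathcal A$ is a convex cone. Multiplying all transition rates by a constant rescales a triple. To add two triples, run the two processes independently, let each subsystem hold its pair of states, and add the currents. The result is an irreducible MPP on $G$ with the same readout sets. Its means, covariances, partial EPs and unit EPs are the sums of those of the two processes.

Every block (7) is a sum of rank-one blocks with the same support restriction. It therefore suffices to approach the triple

$$\mu=bw,\qquad \Xi=ww^{\mathsf T},\qquad s_k=2b^2,\qquad s_i=0\ \ (i\ne k), \tag{C1}$$

where $b\in\mathbb R$ and $w$ vanishes outside $A_k$.

Apply the Lemma with $\kappa_\pm=(1\pm\epsilon b)/(2\epsilon^2)$, where $\epsilon>0$ and $\epsilon|b|<1$. The current $\epsilon K_k$ has mean rate $b$ and variance rate $1$, and

$$s_0=\frac b\epsilon\ln\frac{1+\epsilon b}{1-\epsilon b}\longrightarrow2b^2\quad\text{as }\epsilon\to0.$$

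For each $a\in A_k$, the set $O_a$ contains some $i(a)\in D$. Put $J_a=\epsilon w_aK_{i(a)}$ for these $a$, and $J_a=0$ otherwise. By statement 3 of the Lemma and the Cauchy–Schwarz inequality, the mean and covariance rates of $J$ tend to $bw$ and $ww^{\mathsf T}$ as $\delta\to0$.

Subsystem $k$ is autonomous in the relay, so (5) shows that its partial EP rate is at least $s_0$. All partial EP rates are nonnegative and sum to at most $s_0+\delta$. Letting $\delta\to0$ and then $\epsilon\to0$ gives (C1). Hence $\overline{\mathcal A}=\mathcal K$.

The three further claims follow.

1. A convex set in finite dimensions has the same relative interior as its closure [19, Theorem 6.3].
2. A unit that contains $k$ has EP rate between $s_0$ and $s_0+\delta$ in the relay. A unit that omits $k$ is disjoint from $D$ and has EP rate zero. These rates add over independent relays.
3. If all $O_a$ are units, we may take $i(a)=k$ and omit the followers. Products of ring walks have means, covariances and EPs exactly proportional to $T$. The whole argument then applies within that class at fixed $T$. ∎

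## Appendix D. Proof of Theorem 3

*Inclusion.* Restrict the blocks to the currents with $\omega_a\subseteq\omega$. Only blocks with $k\in\omega$ contribute to these currents, and summing them gives (13). Setting the first row and column of every block to zero gives $(0,\Xi,0)\in\mathcal K$. So $\mathcal K\subseteq\mathcal K'$.

*Total EP.* Equation (13) for $\omega=\mathcal N$ puts $\mu$ in the range of $\Xi$ and gives $\sum_ks_k\ge2\mu^{\mathsf T}\Xi^+\mu$. Take any admissible splitting $\Xi=\sum_k\Xi^{(k)}$, and put $\eta=\Xi^+\mu$. The choice $\mu^{(k)}=\Xi^{(k)}\eta$ and $s_k=2\eta^{\mathsf T}\Xi^{(k)}\eta$ satisfies (7) and (8), and attains this bound.

*Crossing units.* Suppose $k\in\omega_a\cap\omega_b$, $i\in\omega_a\setminus\omega_b$ and $l\in\omega_b\setminus\omega_a$. Let $w$ be the indicator vector of $\{a,b\}$. Take $\mu=w$, $\Xi=ww^{\mathsf T}$ and $s_i=s_l=S\ge2$, with all other entries of $s$ equal to zero.

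Assigning all of $\Xi$ to block $k$ shows that $(0,\Xi,0)\in\mathcal K$. Every unit with $w_\omega\ne0$ contains $i$ or $l$, so (13) holds. The triple is therefore in $\mathcal K'$.

In any splitting (7)–(8), the relation $0\preceq\Xi^{(i)}\preceq ww^{\mathsf T}$ makes $\Xi^{(i)}$ a multiple of $ww^{\mathsf T}$. Since $b\notin A_i$, the multiple is zero, and so $\mu^{(i)}=0$. Likewise $\mu^{(l)}=0$. Every other block has a zero upper left entry and hence a zero mean vector. This contradicts $\mu=w$. The triple lies outside $\mathcal K$, however large $S$ is.

*No crossings.* Let $(\mu,\Xi,s)\in\mathcal K'$, and let $\mathcal L$ be the family of distinct sets $\omega_a$. Write $\Xi_{ab}=z_a\cdot z_b$ for Euclidean vectors $z_a$. If $\omega_a\cap\omega_b=\emptyset$, then no $A_k$ contains both $a$ and $b$, so $z_a\perp z_b$.

For a unit $\omega$, let $H_\omega=\operatorname{span}\{z_a:\omega_a\subseteq\omega\}$. For $\alpha\in\mathcal L$, let $N_\alpha$ be the orthogonal complement in $H_\alpha$ of the span of all $H_\beta$ with $\beta\in\mathcal L$ and $\beta\subsetneq\alpha$. Members of $\mathcal L$ are nested or disjoint, so the $N_\alpha$ are mutually orthogonal. Induction on inclusion gives

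$$H_\omega=\bigoplus_{\alpha\in\mathcal L,\ \alpha\subseteq\omega}N_\alpha.$$

Let $\mathsf p_\alpha$ be the orthogonal projection onto $N_\alpha$.

By (13) for $\mathcal N$, there is a vector $u\in H_{\mathcal N}$ with $u\cdot z_a=\mu_a$ for all $a$. Equation (13) for a general unit bounds the projection of $u$ onto $H_\omega$:

$$\sum_{\alpha\subseteq\omega}2|\mathsf p_\alpha u|^2\le\sum_{k\in\omega}s_k. \tag{D1}$$

Regard $s_k$ as a supply at $k$, and $2|\mathsf p_\alpha u|^2$ as a demand that only members of $\alpha$ may serve. The supply–demand theorem [20] says that all demands can be met if no subfamily demands more than the total supply in its union. That union is a unit, so this condition follows from (D1). Hence there are $t_{k\alpha}\ge0$, vanishing for $k\notin\alpha$, with

$$\sum_kt_{k\alpha}=1,\qquad \sum_\alpha2t_{k\alpha}|\mathsf p_\alpha u|^2\le s_k.$$

A zero demand may be assigned to any member of $\alpha$.

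Define

$$\widetilde B_k=\sum_\alpha t_{k\alpha}\operatorname{Gram}(\mathsf p_\alpha u,\mathsf p_\alpha z_1,\dots,\mathsf p_\alpha z_m),$$

and raise its upper left entry to $s_k/2$. The resulting blocks are positive semidefinite and satisfy (8). If $t_{k\alpha}>0$ and $\mathsf p_\alpha z_a\ne0$, then $k\in\alpha\subseteq\omega_a$, so they have the required supports. Hence the triple lies in $\mathcal K$. ∎
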